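\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand\res{\mathbin{\llcorner}}
\newcommand\eps{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spt}{spt}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\calL{\mathcal{L}}
\newcommand\calH{\mathcal{H}}
\newcommand\calP{\mathcal{P}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\calB{\mathcal{B}}
\newcommand\Hn{\mathcal{H}^{n-1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\textup{\theenumi}}
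\newcommand\step[2]{\par\smallskip\noindent\emph{Step #1: #2.}\ }

\begin{document}
\begin{center}
{\Large Approximation of $SBV$ functions\\[1mm] without growth conditions on the bulk energy}\\[5mm]
{Claude. Autonomous unpublished manuscript}\\[5mm]
\begin{minipage}[c]{0.85\textwidth}
We approximate functions $u\in SBV(\Omega;\R^m)$, whose jump set may have infinite measure, by piecewise affine functions, with convergence of the surface energy and of a bulk energy $\int\Psi(\nabla u)\,dx$ that is subject to no growth condition. Conti, Focardi and Iurlano obtained this for $\Psi=|\cdot|^p$, $1\le p<\infty$. For scalar functions we allow every continuous $\Psi\ge0$, as well as convex constraints on the gradient. For vector-valued functions we allow every convex $\Psi$ for which small multiples of the components of $u$ have finite energy, in particular every convex $\mathrm{O}(m)$-invariant one. The statement for all continuous $\Psi$ is true exactly when $\min\{m,n\}=1$: in all other dimensions we give a polyconvex counterexample. The main tool is a Poincar\'e inequality in $SBV$ for arbitrary convex integrands, which we prove by optimal transport.
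\end{minipage}
\end{center}

\tableofcontents

\section{Introduction and main result}

Upper bounds in relaxation and $\Gamma$-convergence are usually proved first for simple functions and then extended by density. This requires the simple functions to be dense in energy. For Sobolev functions the failure of this property is known as the Lavrentiev gap. It does not occur for scalar autonomous integrands which are convex in the gradient, whatever their growth (see \cite{Bousquet}, and \cite{KRS} for vectorial results). Here we study the corresponding question for free discontinuity energies
\begin{equation}\label{e:energy}
\int_\Omega\Psi(\nabla u)\,dx+\int_{J_u}G([u],\nu_u)\,d\Hn,\qquad u\in SBV(\Omega;\R^m).
\end{equation}
As in \cite{AFP}, $\nabla u$ is the approximate gradient, $J_u$ the jump set, $\nu_u$ its normal and $[u]=u^+-u^-$ the jump, which we set equal to zero outside $J_u$. Convolution, on which the Sobolev theory rests, is no longer sufficient, because it turns jumps into large gradients.

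For jump sets of finite measure and $\nabla u\in L^p$, density results go back to Braides and Chiad\`o Piat \cite{BCP} and to Cortesani and Toader \cite{CT}, who obtained polyhedral jump sets. De Philippis, Fusco and Pratelli \cite{DFP} proved approximation in the $BV$ norm, also for jump sets of infinite measure. Conti, Focardi and Iurlano \cite[Theorem~1.1]{CFI} then constructed piecewise affine approximations for which the gradients converge in $L^p$, $1\le p<\infty$, and the cohesive surface energies converge as well. Donati and Friedrich \cite{DF} recently combined this theorem with a new approximation of functions with a Cantor part, for energies with linear growth.

All these results concern bulk densities with power growth. The interpolation in \cite{CFI} controls the length of the gradient only up to a constant factor and mixes the partial derivatives, and so does the reflection used there to extend $u$. The first effect is not affordable for $\exp(|\xi|^2)$ or for a constraint on the gradient, and the second is not affordable for $|\xi_1|^p+|\xi_2|^q$. For Orlicz growth, Poincar\'e inequalities in $SBV$ are available \cite{ARS,LSSV}, for integrands which depend on the gradient through its length.

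In this paper we remove the growth condition. We call a function on $\Omega$ \emph{piecewise affine} if it is the restriction of a function which is affine in the interior of each simplex of a locally finite decomposition of $\R^n$. We write $u^i$ for the components of $u$ and $\xi^i$ for the rows of $\xi\in\R^{m\times n}$.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^n$ be a bounded open Lipschitz set, and let $g_0:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and subadditive, with $g_0^{-1}(0)=\{0\}$. Let $\Psi:\R^{m\times n}\to[0,\infty]$ and $u\in SBV(\Omega;\R^m)$ satisfy
\[
\int_\Omega\Psi(\nabla u)\,dx+\int_{J_u}g_0(|[u]|)\,d\Hn<\infty .
\]
Assume one of the following:
\begin{itemize}
\item[\textup{(A)}] $\min\{m,n\}=1$, and $\Psi$ is finite and continuous;
\item[\textup{(B)}] $\Psi$ is finite and convex, and there is $\kappa>0$ such that $\Psi(\kappa\,e_i\otimes\nabla u^i)\in L^1(\Omega)$ for $i=1,\dots,m$;
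\item[\textup{(C)}] $\Psi(\xi)=\sum_i\psi_i(\xi^i)$, where each $\psi_i:\R^n\to[0,\infty]$ is convex, lower semicontinuous and finite near the origin.
\end{itemize}
Then there are $u_j:\Omega\to\R^m$ and $\Phi_j:\R^n\to\R^n$ such that
\begin{enumerate}
\item\label{i:pa} each $u_j$ is piecewise affine;
\item\label{i:L1} $u_j\to u$ in $L^1(\Omega;\R^m)$;
\item\label{i:bulk} $\nabla u_j\to\nabla u$ in $L^1(\Omega;\R^{m\times n})$ and $\Psi(\nabla u_j)\to\Psi(\nabla u)$ in $L^1(\Omega)$;
\item\label{i:Phi} $\Phi_j$ is bilipschitz, equals the identity outside $\Omega$, and $\|\Phi_j-\id\|_{W^{1,\infty}(\R^n)}\to0$;
\item\label{i:jump} for a suitable orientation $\nu_j$ of $J_{u_j}$,
\[
\int_{J_u\cup\Phi_j^{-1}(J_{u_j})}g_0(|[u]-[u_j]\circ\Phi_j|)\,d\Hn\to0,
\]
and $\nu_u-\nu_j\circ\Phi_j$ tends to zero in the norm of $L^\infty(J_u\cap\Phi_j^{-1}(J_{u_j});\Hn)$;
\item\label{i:area} if $\Hn(J_u)<\infty$, then $\Hn(J_u\triangle\Phi_j^{-1}(J_{u_j}))\to0$.
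\end{enumerate}
\end{theorem}

For $\Psi=|\cdot|^p$, case (B) gives assertions (i)--(vi) of \cite[Theorem~1.1]{CFI}, under the same hypotheses on $\Omega$ and $g_0$. Unlike \cite{CFI}, we do not claim that the approximations of a Sobolev function are continuous. The condition on the components in (B) is automatic if $\Psi(R\xi)=\Psi(\xi)$ for all $R\in\mathrm O(m)$, however fast and anisotropic the growth of $\Psi$ may be. Case (C) includes the exponent $p=\infty$. Both facts are discussed in Section~\ref{s:cons}.

The restriction on the dimensions in (A) is necessary, and convexity in (B) cannot be weakened to polyconvexity.

\begin{theorem}\label{t:counter}
Let $m,n\ge2$, $\Omega=(0,1)^n$, $\frac{19}{10}<p<2$, $32\le q<\infty$, and
\[
\Psi(\xi):=|\xi|^p+|\xi_{12}|^q+|\xi_{21}|^q+|\xi_{11}\xi_{22}-\xi_{12}\xi_{21}|.
\]
There is a continuous $u\in W^{1,p}(\Omega;\R^m)$ with $\Psi(\nabla u)\in L^1(\Omega)$ such that every sequence of piecewise affine functions $u_j\to u$ in $L^1(\Omega;\R^m)$ obeys
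\[
\liminf_j\Big(\int_\Omega\Psi(\nabla u_j)\,dx+\Hn(J_{u_j})\Big)>\int_\Omega\Psi(\nabla u)\,dx .
\]
\end{theorem}

The gap in Theorem~\ref{t:counter} differs from the one caused by cavitation, since a point singularity can be cut out at negligible surface cost. We do not know whether the condition on the components in (B) can be dropped for convex $\Psi$ when $m,n\ge2$.

The core of the proof of Theorem~\ref{t:main} is Proposition~\ref{p:poincare}. Given a scalar $u$ on a cube $Q$, a convex $\psi$ and a concave $g$, it provides a Lipschitz function $w$ such that, up to arbitrarily small errors,
\begin{equation}\label{e:poincintro}
\begin{split}
\int_Q\psi(\nabla w)\,dx&\le C\int_Q\psi(\nabla u)\,dx,\\
\int_Qg(|w-u|)\,dx&\le C\diam(Q)\int_{Q\cap J_u}g(|[u]|)\,d\Hn .
\end{split}
\end{equation}
The constant depends only on $n$ and stands outside of $\psi$. In contrast to the inequality of De Giorgi, Carriero and Leaci \cite{DCL}, $u$ is compared with a function and not with a constant, so that the distance is controlled by the jump alone. We obtain $w$ by averaging in time the Hopf--Lax evolution of a Kantorovich potential. The two bounds follow by integrating $Du$ along the transport segments.

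Several ingredients are borrowed. The transport problem is a variant of partial transport \cite{CM}. The density bound along the segments is a weak form of McCann's displacement convexity \cite{McCann}, used as in the theory of transport densities \cite[Chapter~4]{Santambrogio}. Optimal transport and the Hopf--Lax formula were used in \cite{AGS} to prove density of Lipschitz functions in metric Sobolev spaces, and optimal transport was used in \cite{FP} to prove a one-sided Poincar\'e inequality.

Applying \eqref{e:poincintro} on a grid gives an approximation with a constant loss in both energies. Following a strategy of Chambolle \cite{Chambolle}, we use it only away from the main part of $J_u$, and this removes the loss in the surface term. The loss in the bulk term is removed by taking convex combinations. The resulting functions are piecewise Lipschitz. To make their jump sets polyhedral we invoke \cite{CFI}, in the special case of finite partitions first treated in \cite{BCG}. Nonconvex scalar integrands are reduced to their convex envelope, as is done for Sobolev functions (see for instance \cite{BMT}).

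The paper is organized as follows. Section~\ref{s:cons} collects consequences of Theorem~\ref{t:main}. Section~\ref{s:tech} contains the transport problem and the passage from piecewise Lipschitz to piecewise affine functions. Theorem~\ref{t:main} is proved in Section~\ref{s:proof} and Theorem~\ref{t:counter} in Section~\ref{s:counter}.

\section{Consequences of the approximation theorem}\label{s:cons}

Throughout the paper $C$ denotes a constant which may vary from line to line. Given $u$ as in Theorem~\ref{t:main}, we set $\beta:=1$ if $\Hn(J_u)<\infty$ and $\beta:=0$ otherwise, with the convention $0\cdot\infty=0$. We first check that energies of the form \eqref{e:energy}, both cohesive and brittle, converge; the argument follows \cite[Section~2]{CFI}.

\begin{corollary}\label{c:energy}
Let $u_j$ be as in Theorem~\ref{t:main}. Let $W\in C^0(\R^{m\times n})$ and $G\in C^0(\R^m\times S^{n-1})$ obey $G(-s,-\nu)=G(s,\nu)$ and
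\[
|W(\xi)|\le C(1+|\xi|+\Psi(\xi)),\qquad |G(s,\nu)|\le C(\beta+g_0(|s|)).
\]
Then $W(\nabla u_j)\to W(\nabla u)$ in $L^1(\Omega)$ and
\[
\lim_j\int_{J_{u_j}}G([u_j],\nu_{u_j})\,d\Hn=\int_{J_u}G([u],\nu_u)\,d\Hn .
\]
\end{corollary}

\begin{proof}
The first assertion follows from \ref{i:bulk} and Vitali's theorem. For the second we pull the integral back to $\Phi_j^{-1}(J_{u_j})$. By \ref{i:Phi} the tangential Jacobian tends to $1$ uniformly. By \ref{i:jump} and \ref{i:area} the part outside $J_u$ gives a vanishing contribution. On $J_u$, along a subsequence of any given subsequence, $[u_j]\circ\Phi_j\to[u]\neq0$ and $\nu_j\circ\Phi_j\to\nu_u$ almost everywhere. The integrand is bounded by $C(\beta+g_0(|[u]|)+g_0(|[u]-[u_j]\circ\Phi_j|))$, which converges in $L^1(J_u;\Hn)$. We conclude by dominated convergence.
\end{proof}

Next we give conditions on $\Psi$ alone which imply (B).

\begin{corollary}\label{c:frame}
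The conclusions of Theorem~\ref{t:main} hold for every $u$ with finite energy if $\Psi\ge0$ is finite and convex and has one of the following properties:
\begin{itemize}
\item[\textup{(a)}] $\Psi(R\xi)=\Psi(\xi)$ for all $R\in\mathrm O(m)$; if $m\ne2$, invariance under $\mathrm{SO}(m)$ suffices;
\item[\textup{(b)}] $f(|\xi|/C)-C\le\Psi(\xi)\le Cf(C|\xi|)+C$ for some nondecreasing function $f$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (a), the average of $R\xi$ over the subgroup which fixes $e_i$ is $e_i\otimes\xi^i$. Hence $\Psi(e_i\otimes\xi^i)\le\Psi(\xi)$, and (B) holds with $\kappa=1$. In case (b) it holds with $\kappa=C^{-2}$.
\end{proof}

Examples are $\exp(|\xi|^2)$ and $\sum_k|\xi e_k|^{p_k}$, with arbitrary exponents $p_k\in[1,\infty)$. Finally, bounds on the gradients of the components are preserved with the sharp constant.

\begin{corollary}\label{c:infty}
Let $\Omega$ and $g_0$ be as in Theorem~\ref{t:main}, and let $u\in SBV(\Omega;\R^m)$ have $\nabla u\in L^\infty$ and $g_0(|[u]|)\in L^1(J_u;\Hn)$. Then there are $u_j$ and $\Phi_j$ for which \ref{i:pa}--\ref{i:area} hold for all finite continuous $\Psi$, and $\|\nabla u_j^i\|_{L^\infty(\Omega)}\to\|\nabla u^i\|_{L^\infty(\Omega)}$ for each $i$.
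\end{corollary}

\begin{proof}
We use (C), with $\psi_i=0$ on the closed ball of radius $\|\nabla u^i\|_{L^\infty}+\eps$ and $\psi_i=\infty$ elsewhere, and take a diagonal sequence as $\eps\to0$.
\end{proof}

\section{Technical results}\label{s:tech}

\subsection{A transport problem}

For $t\in[0,1]$ we write $I_t(x,y):=(1-t)x+ty$, and $(\cdot)_+$ denotes the positive part. We use two standard facts for a continuous cost $c$ on a compact set \cite[Theorems~1.38 and~1.39]{Santambrogio}. The first is Kantorovich duality: the least cost of a plan with marginals $\rho_0,\rho_1$ of equal mass is the supremum of $\int\varphi_1\,d\rho_1-\int\varphi_0\,d\rho_0$ over the continuous pairs which satisfy \eqref{e:admissible} below. The second is that any two points $(x,y)$, $(x',y')$ in the support of an optimal plan obey
\begin{equation}\label{e:monotone}
c(y-x)+c(y'-x')\le c(y'-x)+c(y-x').
\end{equation}

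\begin{lemma}\label{l:transport}
Let $Q\subset\R^n$ be compact and convex with nonempty interior, $u\in L^\infty(Q)$, and let $c:\R^n\to\R$ be convex with $c(0)=0$. There are $\varphi_0,\varphi_1\in C^0(Q)$ with
\begin{equation}\label{e:admissible}
\varphi_1(y)-\varphi_0(x)\le c(y-x)\qquad\text{for all }x,y\in Q,
\end{equation}
and a measure $\pi\ge0$ on $Q\times Q$ whose marginals have densities $\rho_0,\rho_1\le1$, such that, with $a:=(\varphi_0-u)_+$ and $b:=(u-\varphi_1)_+$,
\begin{enumerate}
\item\label{ot:sat} $\rho_0=1$ a.e.\ on $\{a>0\}$ and $\rho_1=1$ a.e.\ on $\{b>0\}$;
\item\label{ot:eq} $a(x)+b(y)=u(y)-u(x)-c(y-x)$ for $\pi$-a.e.\ $(x,y)$;
\item\label{ot:dens} $(I_t)_\#\pi\le2^n\calL^n\res Q$ for all $t\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of nonnegative measures on $Q\times Q$ whose marginals have densities at most $1$. It is weakly$^*$ compact. Along a convergent sequence the densities of the marginals converge weakly$^*$ in $L^\infty$, so that the maximum
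\begin{equation}\label{e:primal}
\Lambda:=\max_{\pi\in\Pi}\int\big(u(y)-u(x)-c(y-x)\big)\,d\pi
\end{equation}
is attained.

\step{1}{Duality}
Let $(\rho_0,\rho_1)$ range over the weakly$^*$ compact convex set $L^\infty(Q;[0,1])^2$, and $(\varphi_0,\varphi_1)$ over the convex set of continuous pairs which satisfy \eqref{e:admissible}. By Kantorovich duality and the minimax theorem \cite{Sion},
\[
\Lambda=\max_{\rho}\,\inf_{\varphi}\int_Q\big((\varphi_0-u)\rho_0+(u-\varphi_1)\rho_1\big)dx
=\inf_{\varphi}\int_Q\big((\varphi_0-u)_++(u-\varphi_1)_+\big)dx .
\]
Here we used that the inner infimum is $-\infty$ if $\rho_0$ and $\rho_1$ have different masses.

The last infimum is attained. Indeed, the integral does not increase if we replace first $\varphi_1$ by $\min_x(\varphi_0(x)+c(\cdot-x))$ and then $\varphi_0$ by $\max_y(\varphi_1(y)-c(y-\cdot))$. There is therefore an equi-Lipschitz minimizing sequence. Along it $\varphi_0$ is bounded from above and $\varphi_1$ from below, and $\varphi_1\le\varphi_0$, so the Arzel\`a--Ascoli theorem applies.

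For an optimal pair and any maximizer $\pi$ in \eqref{e:primal} we have $u(y)-u(x)-c(y-x)\le a(x)+b(y)$, hence
\[
\Lambda\le\int(a(x)+b(y))\,d\pi=\int_Q(a\rho_0+b\rho_1)\,dx\le\int_Q(a+b)\,dx=\Lambda .
\]
This proves \ref{ot:sat} and \ref{ot:eq}.

\step{2}{A maximizer which satisfies \ref{ot:dens}}
We may assume that $c$ is smooth with $D^2c>0$. Indeed, $c$ is a locally uniform limit of such functions, a weak$^*$ limit of the corresponding maximizers is a maximizer for $c$, and \ref{ot:dens} passes to the limit.

A maximizer $\pi$ is an optimal plan between its marginals. For $(x,y)$, $(x',y')\in\spt\pi$, inequality \eqref{e:monotone} reads $\bar A(x'-x)\cdot(y'-y)\ge0$, where
\[
\bar A:=\int_0^1\!\!\int_0^1D^2c\big(y-x+s(y'-y)-s'(x'-x)\big)\,ds\,ds'.
\]
Writing $|h|_{\bar A}^2:=\bar Ah\cdot h$, $z:=I_t(x,y)$ and $z':=I_t(x',y')$, we get
\begin{equation}\label{e:shortening}
(1-t)^2|x'-x|_{\bar A}^2+t^2|y'-y|_{\bar A}^2\le|z'-z|_{\bar A}^2 .
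\end{equation}
The eigenvalues of $\bar A$ lie in a fixed compact subset of $(0,\infty)$. Hence on $Z:=I_t(\spt\pi)$ we have $x=X(z)$ and $y=Y(z)$ with Lipschitz maps $X,Y$, which we extend to $\R^n$.

Let $z\in Z$ be a density point at which $X$ is differentiable. As $z'\to z$ in $Z$, the matrix $\bar A$ tends to $A:=D^2c(Y(z)-X(z))$, and \eqref{e:shortening} gives $(1-t)|DX(z)h|_A\le|h|_A$ for all $h$. Thus $|\det DX|\le(1-t)^{-n}$ a.e.\ in $Z$. For every compact set $S$ the area formula yields
\[
(I_t)_\#\pi(S)\le|X(S\cap Z)|\le(1-t)^{-n}|S\cap Q| .
\]
Using $Y$ we obtain the same bound with $t^{-n}$, and one of the two constants is at most $2^n$.
\end{proof}

\subsection{Piecewise Lipschitz functions}\label{s:pl}

In the proof of Theorem~\ref{t:main} we may replace $g_0(t)$ by $g_0(t)+t$, so from now on $g_0(t)\ge t$. For $u,v\in SBV(\Omega;\R^m)$ we set
\[
d(v,u):=\|v-u\|_{L^1(\Omega)}+\int_{J_{v-u}}g_0(|[v-u]|)\,d\Hn+\beta\,\Hn(J_v\setminus J_u).
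\]
Since $g_0$ is nondecreasing and subadditive, $d(v,u)\le d(v,w)+d(w,u)$, $d(v,u)\le\sum_id(v^i,u^i)$, and
\begin{equation}\label{e:dconvex}
d\Big(\sum_k\theta_kv_k,\theta u\Big)\le\sum_kd(v_k,u)\qquad\text{if }\theta_k\ge0,\quad\theta=\sum_k\theta_k\in(0,1].
\end{equation}
If $g_0(|[u]|)$ is integrable, then $d(\theta u,u)\to0$ as $\theta\uparrow1$.

Given a convex set $\mathcal C\subseteq\R^n$, we denote by $\calP(\mathcal C)$ the set of functions $\sum_{\alpha=1}^L\chi_{E_\alpha}f_\alpha$, where $E_1,\dots,E_L$ is a partition of $\Omega$ into sets of finite perimeter and each $f_\alpha:\R^n\to\R$ is locally Lipschitz with $\nabla f_\alpha\in\mathcal C$ a.e.\ in $\R^n$. This is a convex subset of $SBV(\Omega)$.

Two functions $f_\alpha$ may agree on a large part of the interface between their phases. Discretizing them must not open a jump there. To prevent this we merge nearby values, by a map known from convex clustering \cite{HJBV}.

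\begin{lemma}\label{l:merge}
For $\eta>0$ there is a $1$-Lipschitz map $T_\eta:\R^L\to\R^L$ such that $x=T_\eta(y)$ satisfies, for all $\alpha,\alpha'$:
\begin{enumerate}
\item\label{m:close} $|x_\alpha-y_\alpha|\le L\eta$;
\item\label{m:merge} if $|y_\alpha-y_{\alpha'}|\le2\eta$, then $x_\alpha=x_{\alpha'}$;
\item\label{m:avg} $x_\alpha=l\eta+\frac1{\#I}\sum_{\gamma\in I}y_\gamma$, where $I:=\{\gamma:x_\gamma=x_\alpha\}$ and $l\in\Z\cap[-L,L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_\eta(y)$ be the minimizer of $x\mapsto\frac12|x-y|^2+\eta\sum_{\alpha<\gamma}|x_\alpha-x_\gamma|$. As the proximal map of a convex function, $T_\eta$ is $1$-Lipschitz. The optimality condition is $y_\alpha=x_\alpha+\eta\sum_\gamma s_{\alpha\gamma}$, with $s$ antisymmetric, $|s_{\alpha\gamma}|\le1$, and $s_{\alpha\gamma}=1$ whenever $x_\alpha>x_\gamma$. This gives \ref{m:close}, and averaging over $I$ gives \ref{m:avg}. If $x_\alpha>x_{\alpha'}$, then $s_{\alpha\gamma}\ge s_{\alpha'\gamma}$ for all $\gamma$, and the difference is $1$ for $\gamma\in\{\alpha,\alpha'\}$. Hence $y_\alpha-y_{\alpha'}>2\eta$, which proves \ref{m:merge}.
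\end{proof}

We shall use the following special case of \cite[Theorem~1.1 and Corollary~2.3]{CFI}. If $\ell\in SBV(\Omega)$, $\nabla\ell=0$ and $\Hn(J_\ell)<\infty$, there are piecewise affine $z_j$ with $\nabla z_j=0$, and maps $\Phi_j$ as in Theorem~\ref{t:main}\ref{i:Phi}, such that
\begin{equation}\label{e:CFI}
\|z_j-\ell\|_{L^1(\Omega)}+\|z_j\circ\Phi_j-\ell\|_{BV(\Omega)}+\Hn(J_\ell\triangle\Phi_j^{-1}(J_{z_j}))\to0 .
\end{equation}
We recall that $J_{z\circ\Phi}=\Phi^{-1}(J_z)$ up to $\Hn$-null sets if $\Phi$ is bilipschitz.

\begin{proposition}\label{p:affine}
Let $v^i\in\calP(\mathcal C_i)$, $i=1,\dots,m$, with $\mathcal C_i$ closed and convex. There are piecewise affine $u_j$, and $\Phi_j$ as in Theorem~\ref{t:main}\ref{i:Phi}, such that $u_j\to v$ in $L^1$, $d(u_j\circ\Phi_j,v)\to0$, the gradients $\nabla u_j$ are uniformly bounded and converge to $\nabla v$ a.e.\ in $\Omega$, and $\|\dist(\nabla u_j^i,\mathcal C_i)\|_{L^\infty(\Omega)}\to0$.
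\end{proposition}

\begin{proof}
\step{1}{The partition}
We may use the same partition $E_1,\dots,E_L$ for all components. We apply \eqref{e:CFI} to $\ell:=\sum_\alpha\alpha\chi_{E_\alpha}$, and obtain $\ell_j$ by rounding $z_j$ to the nearest element of $\{1,\dots,L\}$, downwards in case of a tie. Passing to a subsequence, $\ell_j\to\ell$ a.e.

As $z_j$ takes finitely many values in $\Omega$, the traces of $\ell_j\circ\Phi_j$ are the rounded traces of $z_j\circ\Phi_j$. Traces on Lipschitz surfaces are continuous in the $BV$ norm, so those of $z_j\circ\Phi_j$ converge to $\ell^\pm$ in $\Hn$-measure on $J_\ell$. Hence there are sets $N_j$ with $\Hn(N_j)\to0$ such that
\begin{equation}\label{e:labels}
J_{\ell_j\circ\Phi_j}\subseteq J_\ell\cup N_j,\qquad(\ell_j\circ\Phi_j)^\pm=\ell^\pm\ \text{ on }J_\ell\setminus N_j .
\end{equation}

\step{2}{The functions}
We treat each component separately and drop the index $i$. By mollification and interpolation we find continuous piecewise affine $p_{\alpha,j}:\R^n\to\R$ which converge to $f_\alpha$ uniformly on $\Omega$, and whose gradients on $\Omega$ are uniformly bounded, converge a.e.\ to $\nabla f_\alpha$, and have uniformly vanishing distance from $\mathcal C$. We set
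\[
\eta_j:=\frac1j+\max_\alpha\|p_{\alpha,j}\circ\Phi_j-f_\alpha\|_{L^\infty(\Omega)}\to0,\qquad(f_{\alpha,j})_\alpha:=T_{\eta_j}\big((p_{\alpha,j})_\alpha\big),
\]
and $u_j:=f_{\alpha,j}$ on $\{\ell_j=\alpha\}$.

By Lemma~\ref{l:merge}\ref{m:avg}, the continuous function $f_{\alpha,j}$ agrees at each point with one of finitely many continuous piecewise affine functions. Therefore it is piecewise affine, and so is $u_j$. Moreover, for a.e.\ $x$ the vector $\nabla f_{\alpha,j}(x)$ is an average of vectors $\nabla p_{\gamma,j}(x)$ with $|p_{\gamma,j}(x)-p_{\alpha,j}(x)|\le2L\eta_j$. For fixed $x\in\Omega$ and large $j$ these indices satisfy $f_\gamma(x)=f_\alpha(x)$, and $\nabla f_\gamma=\nabla f_\alpha$ a.e.\ on $\{f_\gamma=f_\alpha\}$. This proves the assertions on $\nabla u_j$.

By Lemma~\ref{l:merge}\ref{m:close}, $f_{\alpha,j}\to f_\alpha$ uniformly on $\Omega$. Thus $u_j$ is uniformly bounded and converges to $v$ in $L^1$. By \eqref{e:labels}, $u_j\circ\Phi_j$ and $v$ jump only on $J_\ell\cup N_j$. At a point of $J_\ell\setminus N_j$ with $(\ell^+,\ell^-)=(\alpha,\alpha')$ we have
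\[
[u_j\circ\Phi_j]=(f_{\alpha,j}-f_{\alpha',j})\circ\Phi_j,\qquad[v]=f_\alpha-f_{\alpha'} .
\]
The difference tends to zero uniformly. By Lemma~\ref{l:merge}\ref{m:merge} and the choice of $\eta_j$, the first jump vanishes wherever the second does. Since $\Hn(J_\ell)<\infty$, we conclude that $d(u_j\circ\Phi_j,v)\to0$.
\end{proof}

\section{Proof of the approximation theorem}\label{s:proof}

Let $\hat g_0$ be the least concave majorant of $g_0$. Subadditivity and monotonicity give $g_0(s)\le(1+s/t)g_0(t)$ for $s\ge0$ and $t>0$, hence $g_0\le\hat g_0\le2g_0$. We set
\[
g:=\hat g_0+\beta\chi_{(0,\infty)},\qquad\mu_u:=g(|[u]|)\,\Hn\res J_u .
\]
The measure $\mu_u$ is finite for the function in Theorem~\ref{t:main} and for its components. In Sections~\ref{s:cube} and~\ref{s:grid} we only use that $g$ is concave, $g(0)=0$ and $g(t)\ge t$. Such a function is strictly increasing, countably subadditive, lower semicontinuous, and continuous on $(0,\infty)$. In these two sections $u$ is scalar, and $\psi:\R^n\to[0,\infty]$ satisfies
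\begin{equation}\label{e:psi}
\psi\text{ is convex and lower semicontinuous},\quad\psi(0)=0,\quad\lim_{|\zeta|\to\infty}\frac{\psi(\zeta)}{|\zeta|}=\infty .
\end{equation}
We write $\dom\psi:=\{\psi<\infty\}$.

\subsection{Construction on a single cube}\label{s:cube}

\begin{proposition}\label{p:poincare}
Let $u\in SBV(\R^n)\cap L^\infty(\R^n)$, with $\psi(\nabla u)\in L^1(\R^n)$ and $\mu_u$ finite. Let $Q$ be compact and convex with nonempty interior, and let $A,B>0$ satisfy
\[
\int_Q\psi(\nabla u)\,dx\le A,\qquad\diam(Q)\,\mu_u(Q)\le B .
\]
Then there is a locally Lipschitz $w:\R^n\to\R$ with $\nabla w\in\dom\psi$ a.e.\ in $\R^n$ and
\[
\int_Q\psi(\nabla w)\,dx\le2^{n+4}A,\qquad\int_Qg(|w-u|)\,dx\le2^{n+2}B .
\]
\end{proposition}

\begin{proof}
\step{1}{Choice of the cost}
Let $\gamma(s):=\max\{t\ge0:g(t)\le s\}$ and $\gamma(\infty):=\infty$. This function vanishes on $[0,g(0+)]$ and is the inverse of $g$ afterwards. It is therefore continuous, nondecreasing and convex, and grows at least linearly. Further,
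\begin{equation}\label{e:gamma}
g(\gamma(s))\le s,\qquad\text{and}\qquad s\le g(t)\ \text{ whenever }t>0\text{ and }\gamma(s)\le t .
\end{equation}
We set $\lambda:=A/B$ and
\[
H(\zeta):=\gamma\big(\psi(\zeta)/\lambda\big),\qquad c(z):=\sup_\zeta\big(\zeta\cdot z-H(\zeta)\big).
\]
The function $H$ satisfies \eqref{e:psi} and has the same domain as $\psi$. Hence $c$ is finite and convex, $c(0)=0$, and $H$ is the convex conjugate of $c$. Let $\varphi_0,\varphi_1,a,b,\pi$ be given by Lemma~\ref{l:transport}.

\step{2}{Estimate of $a+b$}
We fix a Borel representative of $u$ and define
\[
\Theta_h(x,y):=g\big((u(y+h)-u(x+h)-c(y-x))_+\big).
\]
Fix $x\neq y$ in $Q$ and write $x_t:=I_t(x,y)$. By the slicing theorem \cite[Section~3.11]{AFP}, for a.e.\ $h\in\R^n$,
\[
u(y+h)-u(x+h)\le\bar\zeta\cdot(y-x)+\sum_{t\in(0,1)}|[u]|(x_t+h),\qquad\bar\zeta:=\int_0^1\nabla u(x_t+h)\,dt .
\]
We have $\bar\zeta\cdot(y-x)-c(y-x)\le H(\bar\zeta)$, and $g(H(\bar\zeta))\le\psi(\bar\zeta)/\lambda$ by \eqref{e:gamma}. Subadditivity of $g$ and Jensen's inequality give
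\[
\Theta_h(x,y)\le\frac1\lambda\int_0^1\psi(\nabla u(x_t+h))\,dt+\sum_{t\in(0,1)}g\big(|[u]|(x_t+h)\big).
\]
We integrate over $h$ in the ball $B_\eps$. For the last term we use the area formula for the map $J_u\times(0,1)\ni(z,t)\mapsto z-x_t$, whose Jacobian is $|\nu_u\cdot(y-x)|\le\diam Q$. With $\sigma:=\lambda^{-1}\psi(\nabla u)\calL^n+\diam(Q)\mu_u$, the result is
\[
\int_{B_\eps}\Theta_h(x,y)\,dh\le\int_0^1\sigma(B_\eps(x_t))\,dt,
\]
and this is trivially true also for $x=y$. By Lemma~\ref{l:transport}\ref{ot:dens},
\[
\int_{B_\eps}\int\Theta_h\,d\pi\,dh\le2^n\int_Q\sigma(B_\eps(z))\,dz\le2^n|B_\eps|\,\sigma(Q+B_\eps).
\]
Since $Q$ is closed and $\sigma(Q)\le2B$, there are $h_k\to0$ with $\limsup_k\int\Theta_{h_k}d\pi\le2^{n+1}B$.

The marginals of $\pi$ have bounded densities. Hence, along a subsequence, $u(y+h_k)-u(x+h_k)\to u(y)-u(x)$ for $\pi$-a.e.\ $(x,y)$. Fatou's lemma, lower semicontinuity of $g$ and Lemma~\ref{l:transport}\ref{ot:eq} yield $\int g(a(x)+b(y))\,d\pi\le2^{n+1}B$. Using Lemma~\ref{l:transport}\ref{ot:sat} we obtain
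\begin{equation}\label{e:ab}
\int_Qg(a+b)\,dx\le\int_Q\big(g(a)+g(b)\big)dx=\int\big(g(a(x))+g(b(y))\big)d\pi\le2^{n+2}B .
\end{equation}

\step{3}{Definition of $w$}
For $t>0$ and $y\in\R^n$ let
\[
U(t,y):=\min_{x\in Q}\Big(\varphi_0(x)+t\,c\Big(\frac{y-x}t\Big)\Big),\qquad w(y):=2\int_{1/2}^1U(t,y)\,dt .
\]
Both functions are locally Lipschitz. Convexity of $c$ gives
\begin{equation}\label{e:semigroup}
U(t+s,y+sz)\le U(t,y)+s\,c(z)\qquad\text{for }s>0,\ z\in\R^n .
\end{equation}
In particular $U$ is nonincreasing in $t$. Using \eqref{e:admissible} for the lower bound and $x=y$ for the upper one, we find on $Q$
\[
u-b\le\varphi_1\le U(t,\cdot)\le\varphi_0\le u+a\qquad\text{for }t\le1 .
\]
Thus $|w-u|\le a+b$, and the second estimate follows from \eqref{e:ab}.

Where $U$ is differentiable, \eqref{e:semigroup} implies $\partial_tU+\nabla U\cdot z\le c(z)$ for all $z$, that is, $H(\nabla U)\le-\partial_tU$. By Jensen's inequality,
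\[
H(\nabla w)\le2\int_{1/2}^1H(\nabla U(t,\cdot))\,dt\le2\big(U(\tfrac12,\cdot)-U(1,\cdot)\big)\qquad\text{a.e.\ in }\R^n .
\]
Hence $\nabla w\in\dom\psi$ a.e., and $H(\nabla w)\le2(a+b)$ a.e.\ in $Q$. Where $a+b>0$, \eqref{e:gamma} gives $\psi(\nabla w)\le2\lambda g(a+b)$. Where $a+b=0$ we have $w=u$, so $\nabla w=\nabla u$ a.e.\ on this set. By \eqref{e:ab}, $\int_Q\psi(\nabla w)\,dx\le A+2^{n+3}\lambda B\le2^{n+4}A$.
\end{proof}

\subsection{Approximation on a grid}\label{s:grid}

\begin{lemma}\label{l:grid}
Let $u$ be as in Proposition~\ref{p:poincare}, with compact support and $|u|\le M$, and let $F\subseteq\R^n$ be closed. For every $r>0$ there is $w_r\in SBV(\R^n)$ with $|w_r|\le M$ which, on each cube of some cubic grid of mesh $r$, is the restriction of a locally Lipschitz function on $\R^n$ with gradient in $\dom\psi$. As $r\to0$ one has $w_r\to u$ in $L^1(\R^n)$ and
\[
\limsup_{r\to0}\int_{\R^n}\psi(\nabla w_r)\,dx\le C_n\int_{\R^n}\psi(\nabla u)\,dx,\qquad\limsup_{r\to0}\mu_{w_r}(F)\le C_n\,\mu_u(F),
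\]
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
For $z\in r\Z^n$ let $Q_z^*:=z+[-r,r]^n$. If $Q_z^*$ does not meet $\spt u$ we set $f_z:=0$. For the remaining $O(r^{-n})$ cubes we apply Proposition~\ref{p:poincare} with
\[
A=\int_{Q_z^*}\psi(\nabla u)\,dx+r^{n+1},\qquad B=2\sqrt n\,r\big(\mu_u(Q_z^*)+r^{n+1}\big),
\]
and let $f_z$ be the resulting function, truncated at $\pm M$. The truncation preserves all conclusions. We fix a Borel representative of $u$ and set $e:=\sum_z\chi_{Q_z^*}\,g(|f_z-u|)$. The cubes have bounded overlap and $F$ is closed, so
\[
\int_{\R^n}e\,dx=O(r),\qquad\limsup_{r\to0}\frac1r\int_Fe\,dx\le C\mu_u(F).
\]
For $s\in(0,r)$ the cubes $z+(s-r,s)^n\subset Q_z^*$ form a grid; let $\Sigma_s$ be the union of their boundaries. By Fubini's theorem we can choose $s$ with $\int_{F\cap\Sigma_s}e\,d\Hn\le\frac nr\int_Fe\,dx$. We define $w_r:=f_z$ on $z+(s-r,s)^n$. Then $|w_r-u|\le e$, the jump set of $w_r$ is contained in $\Sigma_s$, and $g(|[w_r]|)\le e$ there by subadditivity. The bulk estimate follows by summing over $z$.
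\end{proof}

\subsection{Global construction}

We first treat a single component. We move the grid approximation towards the main part of the jump set from both sides, using only translations, which do not change the bulk energy.

\begin{proposition}\label{p:scalar}
Let $\psi:\R^n\to[0,\infty]$ be convex, lower semicontinuous and finite near the origin. Let $u\in SBV(\Omega)$, with $\psi(\nabla u)\in L^1(\Omega)$ and $\mu_u$ finite. There are $v_k\in\calP(\dom\psi)$ such that $d(v_k,u)\to0$, $\nabla v_k\to\nabla u$ in $L^1$, and the functions $\psi(\nabla v_k)$ are equi-integrable.
\end{proposition}

\begin{proof}
\step{1}{Reductions}
By the de la Vall\'ee Poussin theorem there is a finite, convex, increasing, superlinear $\omega$ with $\omega(0)=0$ such that $\tilde\psi(\zeta):=\omega(|\zeta|+(\psi(\zeta)-\psi(0))_+)$ satisfies $\tilde\psi(\nabla u)\in L^1(\Omega)$. The function $\tilde\psi$ obeys \eqref{e:psi} and has the same domain as $\psi$. A bound on $\int\tilde\psi(\nabla v_k)$ implies the required equi-integrability. From now on we write $\psi$ for $\tilde\psi$.

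It suffices to find $v_k\in\calP(\dom\psi)$ with $d(v_k,u)\le2^{-k}$ and
\begin{equation}\label{e:goal}
\int_\Omega\psi(\nabla v_k)\,dx\le2C_n\int_\Omega\psi(\nabla u)\,dx+2+|\Omega| .
\end{equation}
Indeed, since $g_0(t)\ge t$, the jump part of $Dv_k$ then converges in norm to that of $Du$. So $\nabla v_k\to\nabla u$ as distributions and, by \eqref{e:goal}, weakly in $L^1$. By Mazur's lemma there are convex combinations of $(v_l)_{l\ge k}$ whose gradients converge strongly as $k\to\infty$. They still satisfy \eqref{e:goal}, and they converge with respect to $d$ by \eqref{e:dconvex}.

The truncations of $u$ converge to $u$ with respect to $d$ and do not have larger bulk energy, so we assume $|u|\le M$. We extend $u$ by zero. Then $u\in SBV(\R^n)$, the bulk energy is unchanged, and $\mu_u$ is still finite. We fix $\eps>0$ and construct a function in $\calP(\dom\psi)$ which obeys \eqref{e:goal} and is within $C\eps$ of $u$, with $C$ independent of $\eps$.

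\step{2}{The main part of the jump set}
Since $J_u$ is countably rectifiable, there are finitely many disjoint compact sets $K_i\subset J_u$ whose union $K$ satisfies $\mu_u(\R^n\setminus K)\le\eps$, and such that each $K_i$ lies in an entire $1$-Lipschitz graph $\Gamma_i$ in some direction $\tau_i\in S^{n-1}$. We choose disjoint sets $U_i\supset K_i$, each a finite union of open balls, such that $\Gamma:=\bigcup_i(\Gamma_i\cap U_i)$ obeys $\Hn(\Gamma\setminus K)\le\eps$. Let $U_i^\pm$ be the parts of $U_i$ strictly above and below $\Gamma_i$; traces on $\Gamma$ are labelled accordingly.

Let $U:=\bigcup_iU_i$, fix $\phi\in C_c^\infty(U;[0,1])$ with $\phi=1$ near $K$, and set $S:=\spt\phi$. We choose $\theta\in(0,1)$ with $d(\theta u,u)\le\eps$, and then $\eta>0$ such that $\psi\le1$ on the closed ball of radius $\eta\|\nabla\phi\|_\infty/(1-\theta)$. By convexity,
\begin{equation}\label{e:absorb}
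\psi\big(\theta(\zeta+\zeta')\big)\le\psi(\zeta)+1\qquad\text{if }|\zeta'|\le\eta\|\nabla\phi\|_\infty .
\end{equation}

\step{3}{Translations}
Let $\delta>0$; it will be chosen small depending on all the objects fixed so far. We pick $h_0>0$ with $4h_0<\dist(S,\partial U)$ and $h_0<\dist(K,\{\phi<1\})$, and so small that for a.e.\ $h\in(0,2h_0)$
\begin{equation}\label{e:h0}
\sum_{i,\pm}\Big(\|u(\cdot\pm h\tau_i)-u\|_{L^1(\R^n)}+\int_{K_i}|u(x\pm h\tau_i)-u^\pm(x)|\,d\Hn\Big)\le\delta .
\end{equation}
This is possible because, by slicing, the last integral is at most $C|Du|(K_i\pm(0,2h_0)\tau_i)$.

We apply Lemma~\ref{l:grid} with $F:=\{\dist(\cdot,K)\ge h_0/2\}$, for which $\mu_u(F)\le\eps$. For small $r$ the function $w:=w_r$ obeys
\begin{equation}\label{e:w}
\|w-u\|_{L^1}\le\delta,\qquad\int_{\R^n}\psi(\nabla w)\,dx\le C_n\int_\Omega\psi(\nabla u)\,dx+1,\qquad\mu_w(F)\le C\eps .
\end{equation}
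If $r$ is small enough, Fubini's theorem provides $h\in(h_0,2h_0)$ such that \eqref{e:h0} holds, the sets $K_i\pm h\tau_i$ meet the faces of the grid in $\Hn$-null sets, and $\sum_{i,\pm}\int_{K_i\pm h\tau_i}|w-u|\,d\Hn\le\delta$.

Let $T(x):=x\pm h\tau_i$ for $x\in U_i^\pm$, $T(x):=x$ otherwise, and $\tilde w:=w\circ T$. The map $T$ sends $S\cap U_i^\pm$ into $U_i^\pm$, at distance at least $h/\sqrt2$ from $\Gamma_i$ and at least $2h_0$ from $\partial U_i$. Therefore it maps $S\setminus\Gamma$ injectively into $F$, and it is locally a translation there. We obtain
\begin{equation}\label{e:wtilde}
\mu_{\tilde w}(S\setminus\Gamma)\le\mu_w(F),\qquad\int_S|\tilde w-w|\,dx\le3\delta,\qquad\int_K|[\tilde w]-[u]|\,d\Hn\le2\delta,
\end{equation}
as well as $\int_S\psi(\nabla\tilde w)\,dx\le\int_{\R^n}\psi(\nabla w)\,dx$.

\step{4}{Gluing}
By Sard's theorem and the coarea formula there is $s\in(\frac12,1)$ such that $\{\phi=s\}$ is a smooth hypersurface, $w$ and $\tilde w$ are continuous at $\Hn$-almost all of its points, and
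\begin{equation}\label{e:level}
\int_{\{\phi=s\}}|\tilde w-w|\,d\Hn\le6\delta\|\nabla\phi\|_\infty .
\end{equation}
We define
\[
v:=\begin{cases}\tilde w&\text{in }\{\phi>s\},\\
\max\{w-\eta\phi,\min\{\tilde w,w+\eta\phi\}\}&\text{in }\{\phi\le s\}.\end{cases}
\]
The function $v$ lies between $w$ and $\tilde w$ and equals $w$ outside $S$. In particular $|v|\le M$ and $\|v-u\|_{L^1}\le4\delta$.

The grid, its translates, the sets $U_i^\pm$ and $\{\phi>s\}$ generate a finite partition of $\Omega$ into sets of finite perimeter. On each of them $v$ is the restriction of a locally Lipschitz function on $\R^n$ whose gradient has a.e.\ the form $\zeta+\zeta'$, with $\zeta\in\dom\psi$ and $|\zeta'|\le\eta\|\nabla\phi\|_\infty$. By \eqref{e:absorb}, $\theta v\in\calP(\dom\psi)$. Almost everywhere in $S$ the gradient of $v$ is $\nabla\tilde w$ or $\nabla w\pm\eta\nabla\phi$, so
\[
\psi(\theta\nabla v)\le\psi(\nabla w)+\chi_S\,\psi(\nabla\tilde w)+1 .
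\]
By \eqref{e:w}, $\theta v$ satisfies \eqref{e:goal}.

\step{5}{Estimate of the jump}
In $\{\phi>s\}$ we have $[v]=[\tilde w]$. In $\{\phi<s\}\subseteq F$ we have $|[v]|\le\max\{|[w]|,\chi_S|[\tilde w]|\}$. On $\{\phi=s\}$ we have $|[v]|=(|\tilde w-w|-\eta s)_+$, and concavity gives $g((t-\eta s)_+)\le\frac2\eta g(\frac\eta2)\,t$. On $\Gamma\setminus K$ we only use $|[v]|\le2M$. From \eqref{e:w}--\eqref{e:level},
\[
\mu_v(\R^n\setminus K)\le2\mu_w(F)+\frac{12}\eta\,g\Big(\frac\eta2\Big)\|\nabla\phi\|_\infty\,\delta+g(2M)\,\eps\le C\eps
\]
for small $\delta$. Further, for every $t>0$,
\[
\int_Kg_0(|[v-u]|)\,d\Hn\le g_0(t)\Big(\Hn(K)+\frac{2\delta}t\Big),
\]
which is at most $\eps$ if first $t$ and then $\delta$ are chosen small. Since $K\subseteq J_u$, we conclude that
\[
d(v,u)\le4\delta+\eps+\mu_u(\R^n\setminus K)+\mu_v(\R^n\setminus K)\le C\eps .
\]
Finally $d(\theta v,u)\le d(v,u)+d(\theta u,u)\le C\eps$.
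\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\step{1}{Reduction to piecewise Lipschitz functions}
Properties \ref{i:jump} and \ref{i:area} follow from \ref{i:Phi} and $d(u_j\circ\Phi_j,u)\to0$. Indeed, we orient $\Phi_j^{-1}(J_{u_j})$ by a normal $\nu$ which agrees with $\nu_u$ a.e.\ on the intersection with $J_u$. For $\Hn$-a.e.\ $x$, one of the two normals to $J_{u_j}$ at $\Phi_j(x)$ differs from $\nu(x)$ by at most $C\|D\Phi_j-\Id\|_\infty$. With this choice $[u_j]\circ\Phi_j=[u_j\circ\Phi_j]$ for large $j$, which gives \ref{i:jump}. If $\Hn(J_u)<\infty$, then $\Hn(\Phi_j^{-1}(J_{u_j})\setminus J_u)\to0$ by definition of $d$. The measure of $J_u\setminus\Phi_j^{-1}(J_{u_j})$ tends to zero because the integral of the positive function $|[u]|$ over this set does.

In cases (B) and (C) we shall find $v$ with $v^i\in\calP(\mathcal C_i)$ for which
\begin{equation}\label{e:error}
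d(v,u)+\|\nabla v-\nabla u\|_{L^1}+\|\Psi(\nabla v)-\Psi(\nabla u)\|_{L^1}
\end{equation}
is arbitrarily small. Here the $\mathcal C_i$ are closed convex sets such that $\Psi$ is finite and continuous on a neighborhood of $\mathcal C_1\times\dots\times\mathcal C_m$. Proposition~\ref{p:affine}, bounded convergence and a diagonal argument then conclude the proof. In both cases $\Psi(\theta\xi)\le\Psi(\xi)+\Psi(0)$ for $\theta\in(0,1)$, and $\Psi(\theta\xi)\to\Psi(\xi)$ as $\theta\uparrow1$. Hence it suffices to make \eqref{e:error} small with $\theta u$ in place of $u$, for each fixed $\theta\in(0,1)$.

\step{2}{Case \textup{(C)}}
We apply Proposition~\ref{p:scalar} to $u^i$ and $\psi_i$ and obtain $v_k^i$. The set $\mathcal C_i:=\theta\,\overline{\dom\psi_i}$ lies in the interior of $\dom\psi_i$, where $\psi_i$ is continuous. By Vitali's theorem $\psi_i(\theta\nabla v_k^i)\to\psi_i(\theta\nabla u^i)$ in $L^1$. We take $v:=\theta v_k$ with $k$ large.

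\step{3}{Case \textup{(B)}}
Here $\mathcal C_i=\R^n$. We apply Proposition~\ref{p:scalar} to $u^i$ and $\zeta\mapsto\Psi(\kappa\,e_i\otimes\zeta)$. The resulting $v_k$ have bounded gradients, with a bound depending on $k$. They satisfy $d(v_k,u)\to0$ and $\nabla v_k\to\nabla u$ in $L^1$, and by convexity $\Psi(\frac\kappa m\nabla v_k)$ is equi-integrable.

To remove the factor $\kappa/m$ we replace $u$ by its approximations in small portions. We fix an integer $N\ge\frac{2m}{\kappa(1-\theta)}$ and set, for $l=0,\dots,N$,
\[
u^{(l)}:=\frac\theta N\big(v_{k_1}+\dots+v_{k_l}+(N-l)u\big).
\]
Suppose that $k_1,\dots,k_{l-1}$ have been chosen. Then
\[
\nabla u^{(l)}=\lambda_1\nabla u+\lambda_2\frac\kappa m\nabla v_{k_l}+\lambda_3Z,\qquad\lambda_1:=\theta\frac{N-l}N,\quad\lambda_2:=\frac{\theta m}{\kappa N},
\]
where $\lambda_3:=1-\lambda_1-\lambda_2\ge\frac{1-\theta}2$, and $Z$ is a bounded field which does not depend on $k_l$. Since $\Psi$ is finite and convex, $\Psi(\nabla u^{(l)})$ is equi-integrable as $k_l$ varies. As $k_l\to\infty$ we have $\nabla u^{(l)}\to\nabla u^{(l-1)}$ in $L^1$, and therefore $\Psi(\nabla u^{(l)})\to\Psi(\nabla u^{(l-1)})$ in $L^1$. We choose $k_1,\dots,k_N$ large, one after the other. Since $u^{(0)}=\theta u$, and by \eqref{e:dconvex}, $v:=u^{(N)}$ has the required properties.

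\step{4}{Case \textup{(A)} with $m=1$}
Let $\psi$ be the convex envelope of $\Psi_1:=\Psi+|\cdot|$. For scalar functions it coincides with the quasiconvex envelope, that is, $\psi(\zeta)$ is the infimum of the average of $\Psi_1(\zeta+\nabla\varphi)$ over a cube $Q$, among $\varphi\in W^{1,\infty}_0(Q)$ \cite[Theorems~5.3 and~6.9]{Dacorogna}. Let $V$ be a bounded open set. Filling most of $V$ with finitely many cubes, mollifying and interpolating, we find a continuous piecewise affine $\varphi$ with compact support in $V$ such that
\begin{equation}\label{e:laminate}
\int_V\Psi_1(\zeta+\nabla\varphi)\,dx\le(\psi(\zeta)+1)|V| .
\end{equation}

Let $u_j,\Phi_j$ be given by case (C) for $\psi$. We fix $R>0$ such that $\{|\nabla u|=R\}$ is a null set. For each open simplex on which $|\nabla u_j|>R$ we use \eqref{e:laminate} on its intersection with $\Omega$, with $\zeta=\nabla u_j$. Let $\varphi_j$ be the sum of these functions and $\tilde u_j:=u_j+\varphi_j$. Then $\tilde u_j$ is piecewise affine and has the same jumps as $u_j$. Using bounded convergence on $\{|\nabla u_j|\le R\}$ and \eqref{e:laminate} on the complement, we obtain
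\[
\limsup_j\int_\Omega\big(|\nabla\tilde u_j-\nabla u|+|\Psi(\nabla\tilde u_j)-\Psi(\nabla u)|\big)dx\le\int_{\{|\nabla u|>R\}}\big(2\Psi_1(\nabla u)+1\big)dx .
\]
Moreover $\|\varphi_j\|_{L^1}\le C\|\nabla\tilde u_j-\nabla u_j\|_{L^1}$ by Poincar\'e's inequality. A diagonal sequence with $R\to\infty$ has all the stated properties.

\step{5}{Case \textup{(A)} with $n=1$}
We take $\Phi_j=\id$ and work on each of the finitely many intervals of $\Omega$. We keep the value of $u$ at the left endpoint and its $j$ largest jumps. We replace $\nabla u$ by a step function, bounded by $j$, which is so close in measure to $\chi_{\{|\nabla u|\le j\}}\nabla u$ that these two functions, as well as their compositions with $\Psi$, differ by at most $1/j$ in $L^1$. Integration gives $u_j$.
\end{proof}

\section{A counterexample in the vectorial case}\label{s:counter}

Until the last lines of this section $m=n=2$ and $\Omega=(0,1)^2$. The exponents $p,q$ are those of Theorem~\ref{t:counter}, and
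\[
\Psi_0(\xi):=|\xi|^p+|\xi_{12}|^q+|\xi_{21}|^q,\qquad\text{so that}\qquad\Psi=\Psi_0+|\det| .
\]
A piecewise affine map close to the identity has to produce area, either through its Jacobian or by opening cavities along its cracks. We first show that a bound on $\Psi_0$ rules out the second possibility if the cracks are short.

\begin{proposition}\label{p:lower}
For every $E>0$ there is $\eps\in(0,\frac18]$ such that every piecewise affine $v:\Omega\to\R^2$ with
\[
\int_\Omega\Psi_0(\nabla v)\,dx\le E,\qquad\|v-\id\|_{L^1(\Omega)}+\calH^1(J_v)\le\eps
\]
satisfies $\int_\Omega|\det\nabla v|\,dx\ge\frac18$.
\end{proposition}

\begin{proof}
Constants depend only on $E$, $p$ and $q$. The closure $J$ of $J_v$ is a finite union of nondegenerate segments, $\calH^1(J)\le\eps$, and $v$ is locally Lipschitz in $\Omega\setminus J$.

\step{1}{Choice of the grids}
Let $r_0:=\frac12$, and let $r_{k+1}$ be the integer power of $2$ in $(\frac12r_k^{4/3},r_k^{4/3}]$. For $s\in(0,\frac12)^2$ let $Q_0:=s+[0,\frac12]^2$. Let $\calQ_k$ be its subdivision into closed squares of side $r_k$, and $\Sigma_k$ the union of their boundaries. We set
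\[
\sigma:=\sum_{k\ge1}2^{-k}r_k\,\calH^0\res(J\cap\Sigma_k).
\]
The average over $s$ of $r_k\int_{\Sigma_k}f\,d\calH^1$ is at most $4\int_\Omega f\,dx$ for $f\ge0$, and that of $r_k\#(J\cap\Sigma_k)$ is at most $4\calH^1(J)$. We can therefore fix $s$ such that no grid line contains an edge of the decomposition associated with $v$, and for all $k$
\begin{equation}\label{e:shift}
r_k\int_{\Sigma_k}\Psi_0(\nabla v)\,d\calH^1\le C2^k,\qquad\sigma(\Omega)+\int_{\partial Q_0}|v-\id|\,d\calH^1\le C\eps .
\end{equation}

We call $Q\in\calQ_k$ \emph{bad} if $\sigma(Q)\ge t_k:=2^{-k-1}r_{k+1}$. If $Q$ is not bad, then $Q\cap\Sigma_{k+1}\cap J=\emptyset$. Let $\calB_k$ be the set of bad squares in $\calQ_k$ which have no bad ancestor. Given $k_0\ge1$, for small $\eps$ there are no bad squares with $k<k_0$. Each point lies in at most four squares of $\calQ_k$. Hence, for every $P\in\calQ_{k-1}$,
\begin{equation}\label{e:count}
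\#\calB_k\le C2^kr_k^{-4/3},\qquad\#\{Q\in\calB_k:Q\subset P\}\le\frac{4t_{k-1}}{t_k}\le16\,r_k^{-1/3}.
\end{equation}

If $\partial Q\cap J=\emptyset$ we define $\Delta(Q):=\int_{\partial Q}v^1\,dv^2$, with counterclockwise orientation. This quantity is additive when a square which is not bad is subdivided, and it equals $\int_Q\det\nabla v\,dx$ if $Q\cap J=\emptyset$. Once $\sqrt2\,r_k$ is smaller than the length of each segment of $J$, every $Q\in\calQ_k$ with $\partial Q\cap J=\emptyset$ is disjoint from $J$. Therefore
\begin{equation}\label{e:decomp}
\Delta(Q_0)\le\int_\Omega|\det\nabla v|\,dx+\sum_{k\ge k_0}\sum_{Q\in\calB_k}|\Delta(Q)| .
\end{equation}

\step{2}{A single bad square}
Fix $k\ge1$ and write $r:=r_k$, $R:=r_{k-1}$, so that $r^{3/4}\le R\le2r^{3/4}$. For $Q\in\calQ_k$ let $V_Q:=\int_{\partial Q}|\nabla v|\,d\calH^1$. By \eqref{e:shift} and H\"older's inequality,
\begin{equation}\label{e:V}
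\sum_{Q\in\calQ_k}V_Q^p\le C2^kr^{p-2},
\end{equation}
and the integral of $|\partial_2v^1|+|\partial_1v^2|$ over any side of any $Q\in\calQ_k$ is at most $r\tau$, where $\tau:=C2^kr^{-2/q}$.

Let $P\in\calQ_{k-1}$ be a square which is not bad, and let $Q\subset P$ belong to $\calQ_k$. Let $a_Q$ be the absolute value of the increment of $v^1$ along the bottom side of $Q$, and $b_Q$ that of $v^2$ along the right side. Both are at most $V_Q$. In computing $\Delta(Q)$ we may assume that $v^1$ vanishes at the lower left corner. Each horizontal side contributes at most $r\tau V_Q$, since there $|v^1|\le V_Q$ and the variation of $v^2$ is at most $r\tau$. So does the left side, where $|v^1|\le r\tau$. On the right side $v^1$ differs by at most $r\tau$ from its value at the lower right corner. Thus $|\Delta(Q)|\le a_Qb_Q+4r\tau V_Q$.

Let $\bar a_i$ be the minimum of $a_Q$ over the $i$-th column of squares in $P$, and $\bar b_j$ the minimum of $b_Q$ over the $j$-th row. The lines of $\Sigma_k$ do not meet $J$ inside $P$. Integrating $\partial_2v^1$ and $\partial_1v^2$ along them, we see that the square $Q$ in position $(i,j)$ obeys $a_Q\le\bar a_i+2R\tau$ and $b_Q\le\bar b_j+2R\tau$. Hence
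\begin{equation}\label{e:single}
|\Delta(Q)|\le\bar a_i\bar b_j+8R\tau V_Q .
\end{equation}

\step{3}{Summation}
Let $S_P:=\sum_{Q\subset P}V_Q^p$, the sum being over $\calQ_k$. Each row and each column has $R/r$ squares, so $\sum_i\bar a_i^p$ and $\sum_j\bar b_j^p$ are at most $\frac rRS_P\le r^{1/4}S_P$. By H\"older's inequality and \eqref{e:count}, the sum of $\bar a_i\bar b_j$ over the squares of $\calB_k$ contained in $P$ is at most
\[
(16r^{-1/3})^{1-1/p}\Big(\sum_{i,j}\bar a_i^p\bar b_j^p\Big)^{1/p}\le Cr^{-\frac13(1-\frac1p)}\big(r^{1/4}S_P\big)^{2/p}.
\]
We sum over $P$, using $2/p\ge1$ and \eqref{e:V}. For the last term in \eqref{e:single} we use $\sum_{Q\in\calB_k}V_Q\le(\#\calB_k)^{1-1/p}(C2^kr^{p-2})^{1/p}$. Altogether
\[
\sum_{Q\in\calB_k}|\Delta(Q)|\le C4^k\big(r_k^{\gamma_1}+r_k^{\gamma_2}\big),\qquad\gamma_1:=\frac53-\frac{19}{6p},\quad\gamma_2:=\frac5{12}-\frac2{3p}-\frac2q .
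\]
Both exponents are positive for $p>\frac{19}{10}$ and $q\ge32$. Since $r_k\le2^{-(4/3)^k}$, we can fix $k_0$ such that the double sum in \eqref{e:decomp} is at most $\frac1{16}$.

It remains to estimate $\Delta(Q_0)$. By \eqref{e:shift}, on $\partial Q_0$ the function $v-\id$ has derivative bounded in $L^p$ and $L^1$ norm at most $C\eps$. It is therefore uniformly small if $\eps$ is small. The identity
\[
\Delta(Q_0)-\frac14=\int_{\partial Q_0}(v^1-x_1)\,dv^2-\int_{\partial Q_0}(v^2-x_2)\,dx_1
\]
then shows that $\Delta(Q_0)\ge\frac3{16}$, and \eqref{e:decomp} concludes the proof.
\end{proof}

The same statement fails for Sobolev maps. We show this with a staircase laminate, a construction due to Faraco \cite{Faraco}; see also \cite{KMSX}.

\begin{lemma}\label{l:staircase}
There is $E_0$ such that for every $\eps>0$ there is a continuous $u\in W^{1,p}(\Omega;\R^2)$ with
\[
\int_\Omega\Psi_0(\nabla u)\,dx\le E_0,\qquad\|u-\id\|_{L^\infty}\le\eps,\qquad\int_\Omega|\det\nabla u|\,dx\le\eps .
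\]
\end{lemma}

\begin{proof}
For $l\ge0$ let
\begin{align*}
A_{2l}&:=\diag(2^l,2^l),&B_{2l}&:=\diag(0,2^l),\\
A_{2l+1}&:=\diag(2^{l+1},2^l),&B_{2l+1}&:=\diag(2^{l+1},0).
\end{align*}
Then $A_k=\frac12(A_{k+1}+B_k)$, the difference $A_{k+1}-B_k$ has rank one, and $\det B_k=0$.

We start from $y_0:=\id$ and $U_0:=\Omega$. Suppose that $y_k$ is Lipschitz with $\nabla y_k=A_k$ on the open set $U_k$, and let $\delta_k\in(0,1)$. The basic lamination lemma \cite[Lemma~3.11]{Dacorogna} provides a Lipschitz map $\varphi_k$ which vanishes outside $U_k$, with $|\varphi_k|\le\delta_k$, such that $y_{k+1}:=y_k+\varphi_k$ has the following properties. In $U_k$ its gradient is within $\delta_k$ of the segment $[B_k,A_{k+1}]$. It equals $A_{k+1}$ and $B_k$, respectively, on disjoint open sets $U_{k+1},W_k\subset U_k$, whose measures differ from $|U_k|/2$ by at most $\delta_k$.

We choose the $\delta_k$ so small that $\sum_k\delta_k\le\eps$, $|U_k|\le2^{1-k}$, and
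\[
\sum_k\int_{U_k\setminus(U_{k+1}\cup W_k)}\Psi(\nabla y_{k+1})\,dx\le\min\{\eps,1\}.
\]
Since $|\nabla\varphi_k|\le C2^{k/2}$ and $p<2$, the sequence $y_k$ converges uniformly and in $W^{1,p}$ to some $u$, with $\nabla u=\nabla y_{k+1}$ a.e.\ in $U_k\setminus U_{k+1}$. The assertion follows with $E_0:=1+\sum_k2^{1-k}|B_k|^p<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $\eps$ be given by Proposition~\ref{p:lower} for $E:=E_0+2$, and let $u$ be given by Lemma~\ref{l:staircase} with $\eps/4$ in place of $\eps$. We claim that for piecewise affine $u_j\to u$ in $L^1$
\begin{equation}\label{e:gap}
\liminf_j\Big(\int_\Omega\Psi(\nabla u_j)\,dx+\calH^1(J_{u_j})\Big)\ge\int_\Omega\Psi(\nabla u)\,dx+\frac\eps4 .
\end{equation}
The right-hand side is at most $E_0+1$. We may thus assume that the lower limit is a limit and that the terms in brackets are at most $E$. By Ambrosio's compactness theorem \cite[Theorem~4.36]{AFP}, applied to each component, $\nabla u_j\rightharpoonup\nabla u$ in $L^p$. Since $\Psi_0$ is convex, $\liminf_j\int_\Omega\Psi_0(\nabla u_j)\,dx\ge\int_\Omega\Psi_0(\nabla u)\,dx$.

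For large $j$ we have $\|u_j-\id\|_{L^1}\le\eps/2$, so Proposition~\ref{p:lower} gives
\[
\int_\Omega|\det\nabla u_j|\,dx+\calH^1(J_{u_j})\ge\frac\eps2\ge\int_\Omega|\det\nabla u|\,dx+\frac\eps4 .
\]
This proves \eqref{e:gap}.

For general $m,n\ge2$ we use the map $x\mapsto(u(x_1,x_2),0,\dots,0)$. Given an approximating sequence, we pass to a subsequence which attains the lower limit and converges in $L^1$ on almost every plane parallel to $e_1$ and $e_2$. On almost every such plane the first two components are piecewise affine, and the integral over the planes of the length of their jump set is at most $\Hn(J_{u_j})$. The conclusion follows from \eqref{e:gap} and Fatou's lemma.
\end{proof}

\end{document}
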